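\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}
\newtheorem{thm}{Theorem}[section]
\newtheorem{quest}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\USp}{\operatorname{USp}}

\begin{document}
\title{Can one hear the shape of a compact group?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
How much of a compact linear group can be recovered from the distribution of the trace of a random element?
We prove that for every connected compact Lie group $G$ and almost every representation $V$, this distribution determines $(G,V)$ among all compact linear groups.
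When $G$ is semisimple, the same holds for almost every irreducible $V$.
The number of components of a compact group, and the trace distribution of its maximal torus, can always be recovered.
The Lie algebra cannot, even for connected semisimple groups.
The proofs use Laplace's method, congruences for Adams operations, and Hilbert's irreducibility theorem.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{pair} $(G,V)$ consists of a compact Lie group $G$ and a faithful finite-dimensional complex representation $V$.
Its \emph{Sato--Tate measure} $\mu_{G,V}$ is the distribution in $\C$ of the trace of a Haar-random element of $G$.
To know this measure is to know its moments
$$\int z^a\bar z^b\,d\mu_{G,V}=\dim\bigl(V^{\otimes a}\otimes (V^*)^{\otimes b}\bigr)^G.$$
Two pairs are \emph{isospectral} if they have the same Sato--Tate measure.
In that case their representations have the same dimension $n$, which is the rightmost point of the support, so both groups can be regarded as subgroups of $U(n)$.
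The pairs are \emph{equivalent} if these subgroups are conjugate.
They have the same \emph{dimension data} if $\dim Y^G=\dim Y^{G'}$ for every representation $Y$ of $U(n)$.
This last condition says that the whole characteristic polynomial, and not only the trace, has the same distribution for the two groups.
We write $G^\circ$ for the identity component of $G$.

Our subject is a problem of Nicholas Katz, recorded by Michael Larsen in \cite{Rigid,Walk}.
\begin{quest}
\label{Katz}
To what extent does $\mu_{G,V}$ determine $(G,V)$?
\end{quest}

There are two known obstructions. The regular representation of a finite group reveals nothing but the order of the group, so little can be expected concerning $G/G^\circ$.
Also, inequivalent connected pairs can have the same dimension data \cite{LP,AYY,Yu}.
On the positive side, Larsen and Richard Pink \cite{LP} showed that among connected semisimple groups, dimension data determine the Lie algebra.
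The trace alone does not, as the following examples show. Here $\USp(2n)\subset U(2n)$ is the compact symplectic group.

\begin{thm}
\label{example}
For $n\ge 2$, the pairs
\begin{gather*}
\bigl(\SO(2n+1)\times \USp(4n-2),\ \Lambda^{\mathrm{even}}\C^{2n+1}\otimes\Lambda^*\C^{4n-2}\bigr),\\
\bigl(\USp(2n-2)\times \SO(4n),\ \Lambda^{*}\C^{2n-2}\otimes\Lambda^*\C^{4n}\bigr)
\end{gather*}
are isospectral. Both groups are connected and semisimple, and their Lie algebras are not isomorphic.
\end{thm}

Our main theorem says that, for every group, coincidences of this kind are rare.
Call a list $V_1,\ldots,V_k$ of representations of $G$ \emph{complete} if $\bigoplus V_i$ is faithful, the list is stable under duality, and on $G^\circ$ the character of each $\Lambda^jV_i$ is a polynomial over $\Q$ in the characters of $V_1,\ldots,V_k$.
For instance, the exterior powers of any faithful representation and of its dual form a complete list.
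If $G$ is connected, so do the irreducible representations whose highest weights lie in a large ball, and these generate the representation ring $R(G)$.
For $m\in\Z_{>0}^k$, put
$$V(m):=V_1^{\oplus m_1}\oplus\cdots\oplus V_k^{\oplus m_k}.$$
A subset of $\Q^k$ is \emph{thin} if it lies in the image of $Y(\Q)$ for a morphism of $\Q$-varieties $Y\to\A^k$ with finite (possibly empty) generic fiber and no rational section.
By a theorem of S.~D.~Cohen \cite[\S\S9.1, 13.1]{Serre}, a thin set contains $O(B^{k-1/2}\log B)$ of the $B^k$ points of $\{1,\ldots,B\}^k$.

\begin{thm}
\label{Main}
Let $V_1,\ldots,V_k$ be a complete list of representations of a compact Lie group $G$.
There is a thin set $\Omega\subset\Q^k$, stable under $\Q^\times$, with the following property.
If $m\in \Z_{>0}^k\setminus\Omega$ and $(G',V')$ is any pair isospectral to $(G,V(m))$, then $G^\circ$ and $G'^\circ$ have conjugate maximal tori and the same dimension data.
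If, moreover, $G$ is connected and the $V_i$ generate $R(G)\otimes\Q$, then $(G',V')$ is equivalent to $(G,V(m))$.
\end{thm}

Some hypothesis on the list is necessary, since all multiples of the representations in Theorem~\ref{example} are exceptional.
Nor can the first conclusion be improved to conjugacy, as one sees by taking the list of exterior powers for two inequivalent connected pairs with the same dimension data.

The steps of the proof are shown below; $T$ is a maximal torus and $\chi_i$ is the character of $V_i$.
$$\xymatrix@C=4.2pc@R=3pc{
\mu_{G,V}\ar[r]^-{\txt{\scriptsize Adams\\ \scriptsize operations}}&\mu_{T,V}\ar[r]^-{\txt{\scriptsize Laplace's\\ \scriptsize method}}&\txt{a bound on\\ the weights}\ar[d]^{\txt{\scriptsize Hilbert\\ \scriptsize irreducibility}}\\
\txt{root datum}&\txt{weights}\ar[l]_-{\txt{\scriptsize Weyl\\ \scriptsize density}}&\txt{joint distribution\\ of the $\chi_i$}\ar[l]_-{\txt{\scriptsize comparison\\ \scriptsize of volumes}}
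}$$
The first two steps confine the character of $V'$ to finitely many vector spaces of Laurent polynomials, independently of $m$.
In each of these, the Laurent polynomials with the right moments form a finite cover of the space of multiplicities.
Characters have rational coefficients, so outside a thin set only sheets of degree one matter, and these are linear.
A linear sheet gives a homomorphism of character algebras which preserves integrals, and we show that such a homomorphism comes from an isomorphism of tori.

The first step needs no genericity and is of interest in itself.

\begin{thm}
\label{components}
Let $(G,V)$ and $(G',V')$ be isospectral, with maximal tori $T$ and $T'$. Then
$$|G/G^\circ|=|G'/G'^\circ|,\qquad \mu_{G^\circ,V}=\mu_{G'^\circ,V'},\qquad \mu_{T,V}=\mu_{T',V'},$$
and $G$ and $G'$ have the same dimension and the same rank.
\end{thm}

In particular, $G^\circ$ is a torus if and only if $G'^\circ$ is, a point left open at the end of \cite{Rigid}.

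Irreducible representations are not reached by Theorem~\ref{Main}, and we treat them by a different method.
Let $V_\lambda$ denote the irreducible representation of highest weight $\lambda$, and let $G_\lambda$ be the image of $G$ in $U(V_\lambda)$.

\begin{thm}
\label{irreducible}
Let $G$ be connected and semisimple. For all dominant weights $\lambda$ outside a set of density zero, every pair isospectral to $(G_\lambda,V_\lambda)$ is equivalent to it.
\end{thm}

Density is measured in balls about the origin. We do not know whether the exceptional set is empty.
For dimension data it is empty, by \cite[Theorem 2]{LP}.
(The introduction of \cite{Rigid} quotes that theorem as a statement about $\mu_{G,V}$, but the argument in \cite{LP} uses the distribution of all the eigenvalues.)

When $G$ is a torus, $(\dim V)^{-n}\dim (V^{\otimes n})^G$ is the probability that the random walk defined by the weights of $V$ is at the origin at time $n$.
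Max Zhou \cite{Zhou} proved that symmetric walks on $\Z$ are determined by their return probabilities, and Larsen \cite{Walk} proved the same for primitive unbiased walks on $\Z$ outside certain degrees.
Pieter Belmans, Sergey Galkin, and Swarnava Mukhopadhyay \cite{BGM} showed that unbiased walks in high dimension are not always so determined.
Theorem~\ref{Main} gives a positive result in every dimension and for every symmetric support.

\begin{cor}
\label{walks}
Let $S=-S$ be a finite generating set of $\Z^r$, and consider the walk with step probabilities proportional to positive integers $m_s=m_{-s}$, $s\in S$.
For $m$ outside a thin set, it is determined up to isomorphism by its return probabilities, among all symmetric lattice walks with rational step probabilities and finite generating support.
\end{cor}

Question~\ref{Katz} comes from Deligne's equidistribution theorem \cite{Weil}, in which $\mu_{G,V}$ is the limiting distribution of a family of exponential sums and $G$ is a compact form of its monodromy group.
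Earlier positive results on it include the case $G=U(1)$ just mentioned, the isolation theorem of \cite{Rigid}, and the recovery of dimensions and rank from asymptotics noted in \cite[\S1]{Walk}.

Several of our tools are borrowed.
The passage in \S2 from the compact torus to its positive real points is the ``Wick rotation'' of \cite{Walk}, carried out in several variables and with a weight; the resulting real integrals also appear in \cite{BGM}.
That high powers of a Haar-random element are distributed like a uniform element of a torus is due to Eric Rains \cite{Rains}.
The finiteness in \S4 rests on the theorem of Duistermaat and van der Kallen \cite{DK}; see \cite{ESV} for the degree of the corresponding map in one variable.
Proposition~\ref{rigid} is a relative of Handelman's theorem \cite{Han} that a connected compact group is determined by its ordered representation ring, and the idea of recovering roots from the Weyl density comes from \cite{LP}.
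The rightmost of the poles studied in \S6 is the exponent governing the volume growth of norm balls \cite{Mau}.
Selberg's integral is applied in \S7 as in the work of Keating and Snaith \cite{KS}.

\section{Laplace's method}

Let $T$ be a compact torus with character group $X=\Z^r$, and regard $\R[X]$ as the ring of Laurent polynomials in $t=(t_1,\ldots,t_r)$.
For a Laurent polynomial $a$, let $\CT(a)$ denote its constant term, which is its integral over $T$, and put $a^*(t):=a(t^{-1})$.
For $a\in\R[X]$, the number $\|a\|^2:=\CT(aa^*)$ is the sum of the squares of the coefficients.

We call $F=\sum\kappa_\omega t^\omega\in\R[X]$ a \emph{shape} if all $\kappa_\omega\ge0$, the support of $F$ generates $X$, and $\sum\kappa_\omega\omega=0$.
If $f$ is the character of a faithful representation of $T$, then $f+f^*$ is a shape. So is $f$ itself when the determinant is trivial.

Let $F$ be a shape, and assume $r\ge1$. Its Newton polytope $\Delta$ contains $0$ in its interior. We put
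$$h(x):=\max_{\omega\in\Delta}\,\omega\cdot x,\qquad \Delta^\vee:=\{x\in\R^r\mid h(x)\le1\}.$$
The function $F(e^x)$ on $\R^r$ has positive definite Hessian, attains its minimum $d:=F(1)$ at $x=0$, and satisfies
\begin{equation}
\label{tropical}
\log F(e^x)=h(x)+O(1).
\end{equation}
Objects attached to a second shape $F'$ on a torus $T'$ will carry primes.

\begin{lem}
\label{asymptotics}
For $a\in\R[X]$ there are real numbers $A_0,A_1,\ldots$ such that, as $s\to+\infty$,
\begin{align*}
\int_{\R^r}a(e^x)e^{-sF(e^x)}\,dx&\sim e^{-sd}\sum_{l\ge 0}A_ls^{-l-r/2},\\
(2\pi)^r\sum_{n\ge0}\frac{s^n}{n!}\CT(aF^n)&\sim e^{sd}\sum_{l\ge0}(-1)^lA_ls^{-l-r/2}.
\end{align*}
If $a=1$, then $A_0>0$.
\end{lem}

\begin{proof}
The left side of the second formula is $\int_{[-\pi,\pi]^r}a(e^{i\theta})e^{sF(e^{i\theta})}d\theta$.
As the support of $F$ generates $X$, there is $c>0$ with $\Re F(e^{i\theta})\le d-c|\theta|^2$ on $[-\pi,\pi]^r$ and $F(e^x)\ge d+c|x|^2$ on $\R^r$.
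Therefore only the ball of radius $s^{-2/5}$ contributes to either expansion.

Write $F(e^x)=d+Q(x)+R(x)$, where $Q$ is a positive definite quadratic form and $R(x)=O(|x|^3)$. On the ball, $sR=O(s^{-1/5})$.
By Taylor's theorem, the first expansion is obtained by expanding $a(e^x)e^{-sR(x)}$ in monomials $s^jx^\beta$, where $|\beta|\ge3j$, and integrating each against $e^{-sQ(x)}$ over $\R^r$.
Such a monomial contributes only if $|\beta|$ is even, and then it contributes to $A_l$ with $l=|\beta|/2-j$.
The second expansion is obtained in the same way from $a(e^{i\theta})e^{sR(i\theta)}$ and $e^{-sQ(\theta)}$, so the monomial acquires the factor $(-1)^ji^{|\beta|}=(-1)^l$.
Finally, $A_0=a(1)\int e^{-Q}$.
\end{proof}

\begin{prop}
\label{Wick}
Let $F$ and $F'$ be shapes with $\CT(F^n)=\CT(F'^n)$ for all $n\ge 0$. Then $d=d'$, $r=r'$, and $\vol\Delta^\vee=\vol\Delta'^\vee$.
If, in addition, $a\in\R[X]$ and $a'\in\R[X']$ satisfy $\CT(aF^n)=\CT(a'F'^n)$ for all $n\ge0$, then for all $u$,
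\begin{equation}
\label{sublevel}
\int_{F(e^x)\le u}a(e^x)\,dx=\int_{F'(e^x)\le u}a'(e^x)\,dx.
\end{equation}
\end{prop}

\begin{proof}
The leading term of the second expansion for $a=1$ determines $d$ and $r$. It follows that $a$ and $a'$ give the same sequence $A_l$.

Let $v(u)$ be the left side of \eqref{sublevel}. By the analytic Morse lemma, for $u$ slightly greater than $d$ it is given by a convergent series $\sum_l v_l(u-d)^{l+r/2}$.
The first integral in Lemma~\ref{asymptotics} is $\int e^{-su}dv(u)$, so $A_l=\Gamma(l+r/2+1)v_l$.
Since $F(e^x)$ is proper and has no critical point other than $0$, the function $v$ is analytic on $(d,\infty)$.
Thus the $A_l$ determine $v$, which proves \eqref{sublevel}.
For $a=1$, \eqref{tropical} gives $v(u)\sim(\log u)^r\vol\Delta^\vee$ as $u\to\infty$.
\end{proof}

If $G$ is connected, with maximal torus $T$, root system $\Phi$, and Weyl group $W$, we put
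$$D:=\frac1{|W|}\prod_{\alpha\in\Phi}(1-t^\alpha).$$
By Weyl's integration formula, the integral over $G$ of a virtual character $a$ is $\CT(aD)$.
The lowest order term of $D(e^{i\theta})$ is $|W|^{-1}\prod_{\alpha>0}(\alpha\cdot\theta)^2$, which is non-negative and has degree $\dim G-r$.
The proof of Lemma~\ref{asymptotics} therefore gives
\begin{equation}
\label{dimension}
\sum_{n\ge0}\frac{s^n}{n!}\CT(DF^n)\sim Ce^{sd}s^{-(\dim G)/2},\qquad C>0.
\end{equation}

\section{Adams operations}

In this section we prove Theorem~\ref{components}.
For $a\in R(G)$ and a prime $p$, the function $\psi^pa\colon g\mapsto a(g^p)$ is again a virtual character, and
\begin{equation}
\label{Frobenius}
\psi^pa\equiv a^p\pmod{pR(G)}.
\end{equation}

We also need Weyl's integration formula for disconnected groups (\cite[IV.4]{BD}; see also \cite[\S2]{Wendt}).
For each component $c$ of $G$, there exist an element $g_c\in c$ of finite order, a torus $T_c\subset G^\circ$ commuting with $g_c$, and a trigonometric polynomial $D_c$ on $T_c$, such that the average over $c$ of any continuous class function $b$ is
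$$M_c(b)=\int_{T_c}b(g_ct)D_c(t)\,dt.$$
Here $g_cT_c$ is a generating coset of a Cartan subgroup. The conjugation map $G^\circ/T_c\times g_cT_c\to c$ has non-zero degree, and $D_c$ is a constant multiple of its Jacobian, the determinant of $\operatorname{Ad}(g_ct)^{-1}-1$ on $\operatorname{Lie}G/\operatorname{Lie}T_c$.
For $c=G^\circ$, we take $g_c=1$ and $T_c=T$. Put
$$U_c(a):=\int_{T_c}a(g_ct)\,dt,$$
and let $q$ be a common multiple of the orders of the $g_c$.

\begin{lem}
\label{mixing}
Let $a,b\in R(G)$. For all sufficiently large primes $p\equiv1\pmod q$ and all $c$,
$$M_c(b\,\psi^pa)=U_c(a)M_c(b).$$
\end{lem}

\begin{proof}
We have $(\psi^pa)(g_ct)=a(g_ct^p)$. This is a trigonometric polynomial on $T_c$ with constant term $U_c(a)$, all of whose frequencies are divisible by $p$.
For large $p$, no non-zero frequency of $b(g_ct)D_c(t)$ is divisible by $p$.
\end{proof}

For $j\ge0$ and $a_1,\ldots,a_j,b\in R(G)$, define
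$$S(a_1,\ldots,a_j;b):=\frac1{|G/G^\circ|}\sum_cU_c(a_1)\cdots U_c(a_j)M_c(b).$$
Let $\chi$ be the character of $V$. We map $\Z[z,\bar z]$ to $R(G)$ by $z\mapsto\chi$, $\bar z\mapsto\bar\chi$, and do the same for $G'$.

\begin{prop}
\label{congruence}
If $(G,V)$ and $(G',V')$ are isospectral, then $S$ and $S'$ agree whenever all their arguments lie in $\Z[z,\bar z]$.
\end{prop}

\begin{proof}
Choose $q$ to serve for both groups. For $j=0$, $S$ is the integral of $b$ over $G$, which is an integer.
For $j\ge1$ and large primes $p\equiv1\pmod q$, Lemma~\ref{mixing} gives
$$S(a_1,\ldots,a_j;b)=S(a_1,\ldots,a_{j-1};b\,\psi^pa_j).$$
By induction, $S$ is integer-valued on arbitrary virtual characters. It is additive in $b$, so \eqref{Frobenius} implies
$$S(a_1,\ldots,a_j;b)\equiv S(a_1,\ldots,a_{j-1};b\,a_j^p)\pmod p.$$
The same holds for $S'$.
The proposition for $j=0$ is the hypothesis. If it holds for $j-1$, then the integers $S(a_1,\ldots,a_j;b)$ and $S'(a_1,\ldots,a_j;b)$ are congruent modulo infinitely many primes, so they are equal.
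\end{proof}

\begin{proof}[Proof of Theorem~\ref{components}]
Let $\mu_c$ and $\nu_c$ be the distributions of $\chi$ on $c$ and on $g_cT_c$ respectively.
These are compactly supported probability measures on $\C$, so they are determined by their moments.
Choose $a\in\C[z,\bar z]$ whose integrals against the distinct measures among the $\nu_c$ and the $\nu'_{c'}$ are distinct.
By Proposition~\ref{congruence} and multilinearity, for every $j\ge0$ the measure
$$\frac1{|G/G^\circ|}\sum_c\Bigl(\int a\,d\nu_c\Bigr)^j\mu_c$$
is the same for the two pairs. Inverting a Vandermonde matrix, we find that for every measure $\nu$,
\begin{equation}
\label{separate}
\frac1{|G/G^\circ|}\sum_{\nu_c=\nu}\mu_c=\frac1{|G'/G'^\circ|}\sum_{\nu'_{c'}=\nu}\mu'_{c'}.
\end{equation}

As $V$ is faithful, $\chi$ takes the value $\dim V$ only at the identity. Thus $\dim V$ lies in the support of $\nu_c$ if and only if $c=G^\circ$, and likewise for $G'$.
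Take $\nu=\mu_{T,V}$. The left side of \eqref{separate} is $\mu_{G^\circ,V}/|G/G^\circ|$.
The sum on the right is therefore non-empty, and its only possible term is $c'=G'^\circ$. Hence $\mu_{T,V}=\mu_{T',V'}$.
Comparing total masses gives $|G/G^\circ|=|G'/G'^\circ|$, and then $\mu_{G^\circ,V}=\mu_{G'^\circ,V'}$.

The group $G$ is finite if and only if $\mu_{T,V}$ is a point mass. Otherwise, we apply Proposition~\ref{Wick} and \eqref{dimension} to $F=\chi+\bar\chi$ to see that the ranks and the dimensions agree.
\end{proof}

\section{Hilbert irreducibility}

In this section $G$ is connected of rank $r\ge1$, and $V_1,\ldots,V_k$ is a list of representations which is stable under duality and has faithful sum.
Let $\chi_i\in\Z[X]$ be the character of $V_i$, and put
$$f_m:=\sum_i m_i\chi_i,\qquad A:=\R[\chi_1,\ldots,\chi_k]\subset\R[X].$$
For $m\in\Z_{>0}^k$, the Newton polytope $\Delta$ of the shape $f_m+f_m^*$ does not depend on $m$.

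Suppose that $(G',V')$ is isospectral to $(G,V(m))$ for some $m$. By Theorem~\ref{components}, $G'$ is connected of rank $r$.
Let $f'\in\Z[X']$ be the character of $V'$ and $\Delta'$ the Newton polytope of $f'+f'^*$.
Once a basis of $X'$ is chosen, we call $(\Delta',\Phi',W')$ the \emph{type} of $(G',V')$.

\begin{lem}
\label{bounded}
The bases can be chosen so that, as $m$ and $(G',V')$ vary, only finitely many types occur.
\end{lem}

\begin{proof}
By Theorem~\ref{components} and Proposition~\ref{Wick}, $\vol\Delta'^\vee=\vol\Delta^\vee$.
Since $\Delta'=-\Delta'$, the Blaschke--Santal\'o inequality \cite[Chapter 10]{Schneider} bounds $\vol\Delta'\cdot\vol\Delta'^\vee$ by the square of the volume of the unit ball. Thus $\vol\Delta'$ is bounded.
By \cite[Theorem 2]{LZ}, a lattice polytope of bounded volume in $\R^r$ can be moved into a cube of bounded side by an affine automorphism of $\Z^r$.
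As $0\in\Delta'$, this leaves finitely many possibilities for $\Delta'$ modulo $\GL_r(\Z)$.
The weights of $V'$ lie in $\Delta'$, and every root is a difference of two weights because $V'$ is faithful, so $\Phi'\subset\Delta'-\Delta'$.
Finally, $W'$ lies in the finite group of linear symmetries of $\Delta'$.
\end{proof}

\begin{prop}
\label{linear}
There is a thin set $\Omega\subset\Q^k$, stable under $\Q^\times$, such that if $m\in\Z_{>0}^k\setminus\Omega$ and $(G',V')$ is isospectral to $(G,V(m))$, then there is an $\R$-algebra homomorphism
$L\colon A\to\R[X']^{W'}$ with $Lf_m=f'$ and, for all $a\in A$,
$$L(a^*)=(La)^*,\qquad \CT(La)=\CT(a),\qquad \CT(D'\,La)=\CT(Da).$$
\end{prop}

\begin{proof}
A finite union of thin sets is thin, so we may fix the type.
Let $E$ be the affine space over $\Q$ of $W'$-invariant Laurent polynomials supported in $\Delta'$.
Let $Z\subset\A^k\times E$ be the closed subvariety of those $(m,g)$ which satisfy, for all $i,j\ge0$,
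\begin{equation}
\label{equations}
\CT\bigl(f_m^i(f_m^*)^j\bigr)=\CT\bigl(g^i(g^*)^j\bigr),\qquad \CT(Df_m^i)=\CT(D'g^i).
\end{equation}
These equations are homogeneous, with rational coefficients.
By Theorem~\ref{components}, each pair of the given type isospectral to $(G,V(m))$ gives a point $(m,f')\in Z(\Q)$.

We claim that the origin is the only complex point of $Z$ with $m=0$.
The theorem of Duistermaat and van der Kallen \cite{DK} asserts that if all positive powers of a complex Laurent polynomial have constant term zero, then $0$ is not in the convex hull of its support.
If $(0,g)\in Z(\C)$, this applies to $g+g^*$ and to $g-g^*$. Both have symmetric support, so both vanish, and $g=0$.
By the Nullstellensatz and the graded form of Nakayama's lemma, the coordinate ring of $Z$ is a finite module over $\Q[m_1,\ldots,m_k]$.

Each $\Q$-irreducible component $Y$ of $Z$ is therefore a cone which is finite over $\A^k$.
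Let $\Omega$ be the union of the images of $Y(\Q)$, over those $Y$ for which $Y\to\A^k$ is not birational. This set is thin and stable under $\Q^\times$.
If $m\notin\Omega$, the point $(m,f')$ lies on a component $Y$ which is finite and birational over $\A^k$.
Since $\Q[m_1,\ldots,m_k]$ is integrally closed, it equals the graded coordinate ring of $Y$.
The coordinates on $E$ have degree one, so on $Y$ they are linear forms in the $m_i$.
In other words, there are $\chi'_1,\ldots,\chi'_k\in E(\Q)$ such that $f'=\sum m_i\chi'_i$, and \eqref{equations} holds identically in $m$ when $g=\sum m_i\chi'_i$.

Comparing coefficients, we obtain for every real polynomial $P$ in $k$ variables
$$\CT P(\chi_\bullet)=\CT P(\chi'_\bullet),\qquad \CT\bigl(DP(\chi_\bullet)\bigr)=\CT\bigl(D'P(\chi'_\bullet)\bigr),$$
and also $\|\chi_i\|=\|\chi'_i\|$. For each $i$ there is an index $j$ with $\chi_j=\chi_i^*$, and then
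$$\|\chi'_j-\chi_i'^*\|^2=\|\chi'_j\|^2+\|\chi'_i\|^2-2\CT(\chi'_i\chi'_j)=\|\chi_j-\chi_i^*\|^2=0.$$
Thus $*$ acts on the two lists in the same way, and it follows that $\|P(\chi'_\bullet)\|=\|P(\chi_\bullet)\|$ for all $P$.
Hence $P(\chi_\bullet)\mapsto P(\chi'_\bullet)$ is well defined and has the required properties.
\end{proof}

\section{Isometric homomorphisms}

We next show that, when the list is complete, $L$ is a monomial change of variables.

\begin{prop}
\label{rigid}
Let $A\subset\R[X]$ be a finitely generated subalgebra stable under $*$.
Suppose $A$ contains a shape $F$ and the coefficients of a polynomial
$$\Pi(z)=\prod_{j=1}^N(z-t^{\omega_j}),$$
where the $\omega_j$ run through the support of $F$, possibly with repetitions.
Let $L\colon A\to\R[X']$ be an algebra homomorphism which commutes with $*$ and preserves constant terms, and suppose that $F':=LF$ is a shape.
Then $L$ is induced by an isomorphism $X\to X'$.
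\end{prop}

\begin{proof}
We have $\|La\|=\|a\|$, so $L$ is injective. By Proposition~\ref{Wick}, $r=r'$ and $\vol\Delta^\vee=\vol\Delta'^\vee$.

Let $a_1,\ldots,a_k$ generate $A$, and define $\phi,\phi'\colon\R^r\to\R^k$ by
$$\phi(x)=(a_i(e^x))_i,\qquad \phi'(x)=((La_i)(e^x))_i.$$
Equation \eqref{sublevel} holds for every $a\in A$ with $a'=La$.
So the image under $\phi$ of Lebesgue measure on $\{F(e^x)\le u\}$ and the image under $\phi'$ of Lebesgue measure on $\{F'(e^x)\le u\}$ have the same moments.
Being compactly supported, they are equal. Letting $u\to\infty$,
\begin{equation}
\label{pushforward}
\phi_*(dx)=\phi'_*(dx).
\end{equation}
The map $\phi$ is proper, since $F(e^x)$ is proper and is a polynomial in $\phi(x)$. Its image is therefore closed, and by \eqref{pushforward} it contains the image of $\phi'$. That is,
\begin{equation}
\label{points}
\text{for each $x'\in\R^r$ there is $x\in\R^r$ with $(La)(e^{x'})=a(e^x)$ for all $a\in A$.}
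\end{equation}

In particular, the roots of $L\Pi$ at $e^{x'}$ are positive real numbers. Let $e^{\eta(x')}$ be the largest of them; $\eta$ is continuous.
The largest root of $\Pi$ at $e^x$ is $e^{h(x)}$. By \eqref{pushforward},
\begin{equation}
\label{volumes}
\int_{\R^r} e^{-\eta}=\int_{\R^r} e^{-h}=r!\vol\Delta^\vee=r!\vol\Delta'^\vee=\int_{\R^r} e^{-h'}.
\end{equation}

We claim that $\eta\le h'$. By Newton's identities, $A$ contains $p_n:=\sum_jt^{n\omega_j}$ for all $n\ge1$.
There are constants $C_n$ with $0<p_n(e^x)\le C_nF(e^x)^n$, so \eqref{points} gives $0<(Lp_n)(e^x)\le C_nF'(e^x)^n$ on $\R^r$.
Letting $x$ go to infinity along generic rays, we see that $Lp_n$ is supported in $n\Delta'$.
Its coefficients are bounded in absolute value by $\|Lp_n\|=\|p_n\|\le N$. Hence
$$e^{n\eta(x)}\le(Lp_n)(e^x)\le N\,|n\Delta'\cap X'|\,e^{nh'(x)}.$$
As $|n\Delta'\cap X'|=O(n^r)$, the claim follows on taking $n$th roots and letting $n\to\infty$.

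Together with \eqref{volumes}, the claim shows that $\eta=h'$.
If $\omega'$ is a vertex of $\Delta'$, then $h'(x)=\omega'\cdot x$ on a non-empty open set.
The Laurent polynomial $(L\Pi)(t^{\omega'})$ vanishes at $e^x$ for all $x$ in this set, so it is zero.

Let $K$ be an algebraic closure of the fraction field of $\C[X'\otimes\Q]$.
Each $t^{\omega_j}$ is integral over $A$, and the $\omega_j$ generate $X$, so $L$ extends to an embedding $\tilde L$ of the fraction field of $\R[X]$ in $K$.
The roots of $L\Pi$ are the $\tilde L(t^{\omega_j})$, and we have just seen that they include $t^{\omega'}$ for every vertex $\omega'$ of $\Delta'$.
These vertices span $X'\otimes\Q$, so the $\omega\in X$ for which $\tilde L(t^\omega)$ is of the form $t^{\omega'}$, with $\omega'\in X'$, make up a subgroup of finite index. It follows that for all $\omega\in X$,
$$\tilde L(t^\omega)=\zeta(\omega)\,t^{\iota(\omega)},$$
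where $\zeta$ is a character of $X$ of finite order and $\iota\colon X\to X'\otimes\Q$ is an injective homomorphism.

Now $F'=\sum\kappa_\omega\zeta(\omega)t^{\iota(\omega)}$ has non-negative coefficients, so $\zeta$ is trivial on the support of $F$ and hence on $X$.
The support of $F'$ generates $X'$, so $\iota(X)=X'$.
\end{proof}

\section{Poles of a character integral}

This section prepares for Theorem~\ref{irreducible}.
Let $G$ be connected and semisimple, with simple roots $\alpha_1,\ldots,\alpha_r$, and let $\lambda$ be a dominant weight which is non-zero on each simple factor.
With $\rho$ denoting half the sum of the positive roots, write
$$\lambda=\sum_i a_i\alpha_i,\qquad 2\rho=\sum_i b_i\alpha_i.$$
The $a_i$ are positive, and the $b_i$ are positive integers.
The variables $y_i=e^{-\alpha_i\cdot x}$ identify the open dominant chamber with $(0,1)^r$.
The character of $V_\lambda$ is $\chi_\lambda(e^x)=E_\lambda(y)\prod y_i^{-a_i}$, where $E_\lambda$ is a polynomial with non-negative coefficients and constant term $1$.
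Put $y^\alpha=e^{-\alpha\cdot x}$ and
$$P(y):=\prod_{\alpha>0}(1-y^\alpha)^2=\sum_\beta p_\beta y^\beta.$$
For large $s$, the integral $\int_{\R^r}\chi_\lambda(e^x)^{-s}D(e^x)\,dx$ is a non-zero constant multiple of
\begin{equation}
\label{zeta}
Z_\lambda(s):=\int_{(0,1)^r}E_\lambda(y)^{-s}P(y)\prod_iy_i^{a_is-b_i}\frac{dy_i}{y_i}.
\end{equation}

\begin{lem}
\label{continuation}
The function $Z_\lambda$ extends meromorphically to $\C$, and each of its poles has the form $j/a_i$ with $j\le b_i$ an integer.
If $R_n\to\infty$ and $\lambda_n/R_n\to\sum c_i\alpha_i$ with all $c_i>0$, then
\begin{equation}
\label{limit}
Z_{\lambda_n}(\sigma/R_n)\longrightarrow\sum_\beta\frac{p_\beta}{\prod_i(c_i\sigma-b_i+\beta_i)}
\end{equation}
locally uniformly on the complement of $\bigcup_i c_i^{-1}\Z$.
\end{lem}

\begin{proof}
Choose $\epsilon\in(0,1/2)$ with $(1-2\epsilon)^{-|\Phi|/2}<3/2$.
Divide $(0,1)^r$ into the boxes $(0,\epsilon)^I\times[\epsilon,1)^J$, one for each partition $\{1,\ldots,r\}=I\sqcup J$.
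Fix a partition, and let $E_J$ be obtained from $E_\lambda$ by setting $y_i=0$ for $i\in I$.
By the Poincar\'e--Birkhoff--Witt theorem, the coefficients of $E_\lambda$ are bounded by those of $E_J\prod(1-y^\alpha)^{-1}$, where $\alpha$ runs over the positive roots which involve some $\alpha_i$ with $i\in I$.
So if $y_i\in\C$ with $|y_i|\le2\epsilon$ for $i\in I$, and $y_l\in[0,1]$ for $l\in J$, then
$$|E_\lambda-E_J|\le\tfrac12E_J,\qquad 1\le E_J\le\dim V_\lambda.$$
On this region $\log E_\lambda$ is holomorphic in $y_I$, with absolute value at most $1+\log\dim V_\lambda$. By Cauchy's estimates,
$$E_\lambda^{-s}P=\sum_{\beta\in\Z_{\ge0}^I}e_\beta(y_J,s)y_I^\beta,\qquad |e_\beta|\le C(2\epsilon)^{-|\beta|}e^{|s|(1+\log\dim V_\lambda)},$$
where $e_\beta$ is entire in $s$ and $C$ does not depend on $\lambda$. The box therefore contributes
$$\sum_\beta\ \prod_{i\in I}\frac{\epsilon^{a_is-b_i+\beta_i}}{a_is-b_i+\beta_i}\int_{[\epsilon,1)^J}e_\beta(y_J,s)\prod_{l\in J}y_l^{a_ls-b_l}\frac{dy_l}{y_l}$$
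to \eqref{zeta}. Away from the zeroes of the denominators, this series converges locally uniformly, by comparison with $\sum2^{-|\beta|}$. This proves the first assertion.

Now take $\lambda=\lambda_n$ and $s=\sigma/R_n$, with $\sigma$ in a compact set disjoint from $\bigcup_i c_i^{-1}\Z$.
As $\dim V_{\lambda_n}$ is polynomially bounded in $R_n$, we have $E_\lambda^{-s}\to1$ uniformly on the region above, while $a_is\to c_i\sigma$.
By dominated convergence, the limit of $Z_{\lambda_n}(\sigma/R_n)$ is the continuation of $\int P(y)\prod y_i^{c_i\sigma-b_i}dy_i/y_i$, which is the right side of \eqref{limit}.
\end{proof}

\begin{prop}
\label{poles}
For all $\lambda$ outside a set of density zero, each of the numbers $b_1/a_1,\ldots,b_r/a_r$ is a pole of $Z_\lambda$.
\end{prop}

\begin{proof}
Consider the rational functions
$$Q_i(c):=\sum_{\beta:\ \beta_i=0}p_\beta\prod_{l\neq i}\Bigl(\frac{c_lb_i}{c_i}-b_l+\beta_l\Bigr)^{-1}.$$
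When all the ratios $c_l/c_i$ with $l\ne i$ are large, $Q_i(c)$ is the convergent integral of the positive function $P|_{y_i=0}\prod_{l\ne i}y_l^{c_lb_i/c_i-b_l-1}$ over $(0,1)^{r-1}$. So $Q_i$ is not identically zero.
Call $c\in\R_{>0}^r$ \emph{good} if $c_l/c_i$ is irrational for all $l\neq i$ and no $Q_i(c)$ vanishes. Almost every direction is good.

Suppose that $\lambda_n/R_n\to\sum c_i\alpha_i$, with $R_n\to\infty$ and $c$ good.
Take a small closed disk about $b_i/c_i$ which contains no other point of $\bigcup_l c_l^{-1}\Z$.
The right side of \eqref{limit} has residue $Q_i(c)/c_i\neq0$ at its center.
Integrating \eqref{limit} around the boundary, we see that $Z_{\lambda_n}(\sigma/R_n)$ has a pole in the disk for large $n$.
By Lemma~\ref{continuation} and the irrationality of the $c_l/c_i$, this pole can only be $R_nb_i/a_i(\lambda_n)$.

Consequently, no limiting direction of the set of exceptional $\lambda$ is good.
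The limiting directions form a compact subset of measure zero of the unit sphere, so the exceptional set has density zero.
\end{proof}

\begin{lem}
\label{Weyl}
Let $\Phi$ and $\Phi'$ be reduced root systems spanning the same real vector space, each with a choice of positive roots. If
$$\prod_{\alpha\in\Phi^+}\frac{\langle\lambda+\rho,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}=\prod_{\gamma\in\Phi'^+}\frac{\langle\lambda+\rho',\gamma^\vee\rangle}{\langle\rho',\gamma^\vee\rangle}$$
identically in $\lambda$, then $\Phi^+=\Phi'^+$.
\end{lem}

\begin{proof}
Each factor is of degree one with constant term $1$, so unique factorization gives a bijection $\alpha\leftrightarrow\gamma$ with
$\alpha^\vee/\langle\rho,\alpha^\vee\rangle=\gamma^\vee/\langle\rho',\gamma^\vee\rangle$.
Evaluating at $\rho'$, we get $\langle\rho',\alpha^\vee\rangle=\langle\rho,\alpha^\vee\rangle$ for all $\alpha$, so $\rho=\rho'$.
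The two sets of positive coroots span the same cone. The simple coroots are the points on its edges at which $\rho$ takes the value $1$, so they coincide.
Every coroot is a primitive vector in the lattice spanned by the simple coroots, so $\alpha^\vee=\gamma^\vee$ in all cases.
A root system is determined by its dual.
\end{proof}

\section{The main theorems}

We begin with Theorem~\ref{Main}.

\begin{proof}[Proof of Theorem~\ref{Main}]
By Theorem~\ref{components}, we may replace $G$ and $G'$ by their identity components, and we may assume that these are non-trivial.
Take $\Omega$ and $L$ as in Proposition~\ref{linear}.
Let $F=f_m+f_m^*$, and let $\Pi$ be the characteristic polynomial of $t\in T$ acting on $\bigoplus V_i$.
Since the list is complete, the coefficients of $\Pi$ lie in $A$, and the weights of $\bigoplus V_i$ form the support of $F$.
Moreover, $LF=f'+f'^*$ is a shape.
By Proposition~\ref{rigid}, we can identify $T'$ with $T$ in such a way that $L$ is the inclusion $A\subset\R[X]$.
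Then $f'=f_m$, so the maximal tori are conjugate in $U(V(m))$. In addition,
\begin{equation}
\label{conclusion}
A\subset\R[X]^{W'},\qquad \CT(Da)=\CT(D'a)\ \text{ for all }a\in A.
\end{equation}

Every character of $U(V(m))$ is a polynomial in the characters of the exterior powers of $V(m)$ and of its dual.
Its restriction to $T$ therefore lies in $A$, and \eqref{conclusion} shows that the dimension data agree.

Suppose finally that $A=\R[X]^W$. Then $W'$ fixes every $W$-invariant, so $W'\subset W$ by Galois theory.
Each of these groups is generated by its reflections, and by Theorem~\ref{components} each has $(\dim G-r)/2$ of them. Thus $W'=W$.
Now $D-D'$ lies in $A$, and taking $a=(D-D')^*$ in \eqref{conclusion} gives $D=D'$.
For each reflection in $W$, let $\omega$ generate its $(-1)$-eigenlattice in $X$. The corresponding roots of $G$ and $G'$ are $\pm n\omega$ and $\pm n'\omega$ for some $n,n'\ge1$.
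Factors of $D$ belonging to different reflections are coprime, and the same holds for $D'$, so unique factorization in $\C[X]$ gives $n=n'$.
Hence $\Phi=\Phi'$. The roots and the reflections determine the coroots, so $G$ and $G'$ have the same root datum.
There is therefore an isomorphism $G\to G'$ which is the identity on $T$, and it carries the character of $V(m)$ to that of $V'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{walks}]
The representations of $T$ with characters $t^s+t^{-s}$ for $0\neq s\in S$, together with the trivial representation if $0\in S$, form a complete list.
Let $m\notin\Omega$, and consider a second walk as in the statement, with the same return probabilities.
Since $\Omega$ is stable under $\Q^\times$, we may multiply $m$ by a positive integer and assume that $\dim V(m)$ is a common denominator of the step probabilities of the second walk.
That walk then comes from a faithful representation $V'$ of a torus $T'$, with $\dim V'=\dim V(m)$.
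Both characters are real and they have the same moments, so the pairs are isospectral. By Theorem~\ref{Main}, $T$ and $T'$ are conjugate.
\end{proof}

We turn to irreducible representations.

\begin{proof}[Proof of Theorem~\ref{irreducible}]
We may assume that $\lambda$ is regular and satisfies the conclusion of Proposition~\ref{poles}.
Let $(G',V')$ be isospectral to $(G_\lambda,V_\lambda)$.
By Theorem~\ref{components}, $G'$ is connected of rank $r$.
As $\int|z|^2d\mu_{G',V'}=1$, the representation $V'$ is irreducible, and the center of $G'$ consists of scalars.
For $n=\dim V_\lambda$, the determinant gives an invariant in $V_\lambda^{\otimes n}$, so $V'^{\otimes n}$ also has an invariant, and this center is finite.
Thus $G'$ is semisimple. There are finitely many possibilities for its root system $\Phi'$, so we may fix one.
Let $\lambda'=\sum a'_l\alpha'_l$ be the highest weight of $V'$.

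The characters $\chi_\lambda$ and $\chi_{\lambda'}$ are shapes on the maximal tori of $G_\lambda$ and $G'$.
By Theorem~\ref{components}, Proposition~\ref{Wick} applies to them with $a=D$ and $a'=D'$.
Integrating $u^{-s}$ against the derivative of \eqref{sublevel}, we find that $Z_{\lambda'}$ is a non-zero constant multiple of $Z_\lambda$.
So each $b_i/a_i$ is a positive pole of $Z_{\lambda'}$. By Lemma~\ref{continuation}, there are an index $l(i)$ and an integer $j_i$ such that
$$a'_{l(i)}=\frac{j_i}{b_i}\,a_i,\qquad 1\le j_i\le b'_{l(i)}.$$

There are finitely many possibilities for the $l(i)$ and the $j_i$.
If $i\mapsto l(i)$ is not injective, then $\lambda$ lies on one of finitely many hyperplanes, which we discard.
Otherwise $\lambda'=M\lambda$, where $M$ belongs to a finite set of invertible linear maps.
For each $M$, Weyl's dimension formula turns the equality $\dim V_\lambda=\dim V'$ into a polynomial equation in $\lambda$.
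If this equation is not an identity, its solutions have density zero, and we discard them too.
If it is an identity, then by Lemma~\ref{Weyl}, $M$ is an isomorphism of root systems respecting the positive roots.
It takes $\lambda$ to $\lambda'$, so the two pairs are equivalent.
\end{proof}

It remains to verify the examples.

\begin{proof}[Proof of Theorem~\ref{example}]
Let $H$ be one of $\SO(2n)$, $\SO(2n+1)$, $\USp(2n)$, and let $\pm\theta_1,\ldots,\pm\theta_n$ be the non-trivial eigenangles of an element of $H$. Put $x_j=\cos^2(\theta_j/2)$. The function
$$\xi_H:=\prod_{j=1}^n(2+2\cos\theta_j)=4^n\prod_{j=1}^n x_j$$
is the character of $\Lambda^*\C^{2n}$, $\Lambda^{\mathrm{even}}\C^{2n+1}$, $\Lambda^*\C^{2n}$ respectively.
Each of these contains both the trivial and the standard representation, so the tensor products in the theorem are faithful.

By Weyl's integration formula, the joint density of the $x_j$ on $[0,1]^n$ is proportional to
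$$\prod_jx_j^{u-1}(1-x_j)^{v-1}\prod_{i<j}(x_i-x_j)^2,$$
with $(u,v)=(\frac12,\frac12)$, $(\frac12,\frac32)$, $(\frac32,\frac32)$ respectively.
Write $(a)_s=a(a+1)\cdots(a+s-1)$. Selberg's integral \cite{Selberg} gives
$$I_s(H):=\int_H\xi_H^s=4^{ns}\prod_{j=0}^{n-1}\frac{(u+j)_s}{(u+v+n+j-1)_s}$$
for all integers $s\ge0$. In the following ratios, all but one factor of the numerator and one of the denominator cancel:
$$\frac{I_s(\SO(2n+1))}{I_s(\USp(2n-2))}=\frac{4^s(1/2)_s}{(2n)_s},\qquad
\frac{I_s(\SO(2n))}{I_s(\USp(2n-2))}=\frac{4^s(1/2)_s}{(n)_s}.$$
Replacing $n$ by $2n$ in the second formula and comparing with the first, we obtain
$$I_s(\SO(2n+1))\,I_s(\USp(4n-2))=I_s(\USp(2n-2))\,I_s(\SO(4n)).$$
The two sides are the $s$th moments of the two Sato--Tate measures, which are supported on $\R$. So the pairs are isospectral.
(For $n=2$ and $s=1,2,3$, the identity reads $1\cdot4=2\cdot2$, $3\cdot30=5\cdot18$, and $14\cdot330=14\cdot330$.)

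For $n\ge2$, the second group has a simple factor of rank $2n$, while the simple factors of the first have ranks $n$ and $2n-1$.
\end{proof}

\end{document}
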